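# On the type II superstring action and its dilaton dependence beyond quartic order in fermions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The component form of the Green-Schwarz action in a general type II supergravity background is known through fourth order in the fermions. We derive the sixth-order term. We also sum the whole expansion, keeping all 32 fermions, for every parallelizable NS-NS background with constant or linear dilaton and for all its $SL(2,R)$ images. This gives the complete superstring action in $AdS_3\times S^3\times T^4$ and $AdS_3\times S^3\times S^3\times S^1$ with Ramond-Ramond or mixed flux. It also gives the complete action in the near-horizon D5-brane geometry, where the dilaton is not constant.

---

**1.** Strings in Ramond-Ramond (RR) backgrounds are usually described by the Green-Schwarz (GS) action. Its superspace form is known [2], but world-sheet computations need its expansion in the fermionic coordinates $\theta$, with coefficients expressed through the bosonic background. Tseytlin [1] obtained part of the $\theta^2$ term by reducing the supermembrane action, and found that each RR field strength comes with a factor $e^\phi$. The full $\theta^2$ term was given in [3].

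Wulff [4] derived the $\theta^4$ term by the normal-coordinate method [5]. His superspace constraints contain the dilaton only through $e^\phi F$ and derivatives of $\phi$, so the rule of [1] persists at higher orders. As far as we know, the higher-order couplings themselves have not been found. In $D=11$ the expansion is known through $\theta^5$, and to all orders in the linearised approximation [6].

Complete actions, with no $\kappa$-symmetry gauge fixed, are available for maximally supersymmetric spaces and for backgrounds derived from them, such as $AdS_4\times CP^3$ [7]. For $AdS_3\times S^3\times T^4$ and $AdS_3\times S^3\times S^3\times S^1$ one has supercoset models with 16 fermions [8,9]. These correspond to a $\kappa$-gauge which is unsuitable for the massless light-cone modes [10]. The other 16 fermions have been included only perturbatively [4,11]. The problem of finding the full action was raised in [9].

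We extend these results in two directions.

* For an arbitrary type IIA or IIB solution with vanishing fermions we derive the $\theta^6$ Lagrangian, eqs. (12)–(15).
* For parallelizable backgrounds we find the supergeometry to all orders, eqs. (22)–(25). From it we obtain the complete action (29) in every $SL(2,R)$-related RR or mixed-flux background.

Without maximal supersymmetry the dilatino superfield does not vanish, and the equations for the $\theta$-dependence have non-constant coefficients. We show that in parallelizable backgrounds the dilaton and dilatino can be found first. A rescaling of $\theta$ then reduces the remaining equations to a two-term recursion.

**2.** Let $\theta=(\theta_1,\theta_2)$ be two Majorana-Weyl spinors, of equal chirality in type IIB and opposite chirality in type IIA. The $\gamma^a$ are the symmetric $16\times16$ blocks of the Dirac matrices. Pauli matrices act on the label $I=1,2$, and a bilinear with no label is summed over $I$. Spinor components anticommute, $d$ acts from the left, and $\nabla=d+\frac14\omega^{ab}\gamma_{ab}$. We write $\hat X=X_a\gamma^a$, $\hat H_a=H_{abc}\gamma^{bc}$ and $\hat H=H_{abc}\gamma^{abc}$.

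The GS Lagrangian is

$$L=\tfrac12\sqrt{-g}\,g^{ij}E_i^aE_{ja}+\tfrac12\epsilon^{ij}B_{ij}. \tag{1}$$

The vector and spinor supervielbeins $E^a$, $E$, the two-form $B$ and the dilaton superfield $\Phi$ obey the constraints [4,12]

$$\begin{aligned}
\nabla E^a&=\tfrac i2E\gamma^a\wedge E, &\quad \mathcal DE&=\tfrac12E^a\wedge E^b\,\psi_{ab}+\tfrac12\,n(E,E;\chi),\\
d\Phi&=E^aX_a+E\chi, & dB&=\tfrac16H_{abc}E^a\wedge E^b\wedge E^c+\tfrac i2E^a\wedge E\gamma_a\sigma^3\wedge E,
\end{aligned}\tag{2}$$

where

$$\begin{gathered}
\mathcal D=\nabla+E^aG_a,\qquad G_a=\tfrac18(\hat H_a\sigma^3+S\gamma_a),\\
n(\zeta,\xi;\chi)_I=\xi_I(\zeta_I\chi_I)-\zeta_I(\xi_I\chi_I)+\gamma_a\chi_I\,(\zeta_I\gamma^a\xi_I).
\end{gathered}\tag{3}$$

The dilatino $\chi$ and the gravitino field strength $\psi_{ab}$ vanish at $\theta=0$. The matrix $S^{\alpha\beta}_{IJ}$ is antisymmetric, and off-diagonal in $I,J$. At $\theta=0$ one has $X_a=\partial_a\phi$, and $S$ is $e^\phi$ times the RR bispinor (eqs. (2.5), (2.15) of [4]). We fix the overall sign of the RR fields so that the three-form contributes $\frac16e^\phi\hat F\sigma^1$. The value of $\mathcal D$ at $\theta=0$ is the Killing spinor derivative $D$, with curvature $U_{ab}=[D_a,D_b]$.

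Replace $\theta$ by $t\theta$ in all superfields and denote $\partial_t$ by a dot. In normal coordinates $i_tE=\theta$ and $i_tE^a=i_t\omega=i_tB=0$. The constraints and their Bianchi identities give

$$\begin{aligned}
\dot E^a&=i\theta\gamma^aE,\qquad \dot E=\mathcal D\theta+NE,\qquad \dot\Phi=\theta\chi,\qquad \dot B=-iE^a\wedge\theta\gamma_a\sigma^3E,\\
\dot\omega^{ab}&=\tfrac i2H^{abc}\,\theta\gamma_c\sigma^3E-\tfrac i4\theta\gamma^{[a}S\gamma^{b]}E-\tfrac i2E^c\,\theta\big(\gamma_c\psi^{ab}-2\gamma^{[a}\psi^{b]}{}_c\big),\\
\dot H_{abc}&=3i\,\theta\gamma_{[a}\sigma^3\psi_{bc]},\qquad \dot S=NS+SN^T+\Sigma(\psi),\qquad \dot\chi_I=(T\theta)_I+\chi_I(\theta_I\chi_I).
\end{aligned}\tag{4}$$

The explicit $\theta$'s here are not rescaled, and

$$\begin{gathered}
N(\chi)\xi=n(\theta,\xi;\chi),\qquad T(X,H,S)=\tfrac i2\hat X+\tfrac i{24}\hat H\sigma^3+\tfrac i{16}\gamma_aS\gamma^a,\\
\Sigma(\psi)^{\alpha\beta}_{IJ}=2i\big[(\gamma^{ab}\theta_I)^\alpha\psi^\beta_{J\,ab}+\psi^\alpha_{I\,ab}(\gamma^{ab}\theta_J)^\beta\big]\quad(I\ne J),\qquad\Sigma_{II}=0 .
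\end{gathered}\tag{5}$$

These are eqs. (3.10)–(3.15), (3.17) and (3.20) of [4], with $\dot S$ in the form (3.31) of [12]. Our $\omega$ and $B$ differ in sign from those of [4]. Eqs. (2)–(5) are the input for what follows.

Differentiate the equation for $\dot E$ once more, using $(\mathcal D\theta)^{\cdot}=(\frac14\dot\omega^{ab}\gamma_{ab}+\dot E^aG_a+E^a\dot G_a)\theta$. Collecting the coefficients of $E$ and $E^c$ gives

$$\ddot E=ME+E^cK_c+(NE)^{\cdot}, \tag{6}$$

$$\begin{aligned}
M(H,S)\,\xi&=\tfrac i8(\theta\gamma^a\sigma^3\xi)\hat H_a\theta-\tfrac i{16}(\theta\gamma^aS\gamma^b\xi)\gamma_{ab}\theta+i(\theta\gamma^a\xi)G_a\theta,\\
K_c&=k_c(\psi)+\tfrac18\dot S\gamma_c\theta,\\
k_c(\psi)_I&=\tfrac i4\big(2\,\theta_I\gamma_a\psi_{I\,bc}-\theta_J\gamma_c\psi_{J\,ab}\big)\gamma^{ab}\theta_I\qquad(J\neq I).
\end{aligned}\tag{7}$$

From (1) and (4) we also have

$$\dot L=iE^a_i\,\theta\gamma_aP^{ij}E_j,\qquad P^{ij}=\sqrt{-g}\,g^{ij}-\epsilon^{ij}\sigma^3. \tag{8}$$

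The system (4) contains no equations for $\psi_{ab}$ and $X_a$. The usual equation for $\dot\psi_{ab}$ brings in the expansions of the Riemann tensor, $\nabla H$ and $\nabla S$. We avoid them as follows.

The forms $(e^a,D\theta)$ are a coframe on superspace. Let $h_a$ be the vector fields with $e^b(h_a)=\delta^b_a$ and $D\theta(h_a)=0$. On covariant expressions $h_a$ acts as the derivation $\delta_a$ defined by

$$\delta_a(\text{background tensor})=\nabla_a(\text{background tensor}),\qquad\delta_a\theta=-G_a|_{\theta=0}\,\theta. \tag{9}$$

Set $E_a=E(h_a)$ and $E^c_a=E^c(h_a)$. Since $E=D\theta+O(\theta^3)$, we have $E_a=O(\theta^3)$ and $E_a^c=\delta_a^c+O(\theta^4)$. Evaluating (2) on the $h_a$ gives

$$E_a^cE_b^d\,\psi_{cd}=(\mathcal DE)(h_a,h_b)-n(E_a,E_b;\chi),\qquad E_a^cX_c=\delta_a\Phi-E_a\chi. \tag{10}$$

Let a superscript $(m)$ denote the coefficient of $t^m$. By (4) and (6), $E^{(m)}$ and $\Phi^{(m-1)}$ involve $\psi$ and $\chi$ only through order $m-2$. Eq. (10) then determines $\psi^{(m)}$ and $X^{(m-1)}$, and (4) determines $\chi^{(m)}$. The recursion therefore closes at every order.

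In the rest of this section, fields without a superscript take their background values. We write $N^{(m)}=N(\chi^{(m)})$ and $M^{(m)}=M(H^{(m)},S^{(m)})$. The first step gives $E^{(1)}=D\theta$ and

$$\chi^{(1)}=T\theta,\qquad\psi^{(1)}_{ab}=U_{ab}\theta,\qquad\Phi^{(2)}=\tfrac12\theta T\theta,\qquad H^{(2)}_{abc}=\tfrac{3i}2\theta\gamma_{[a}\sigma^3U_{bc]}\theta, \tag{11}$$

$$\begin{aligned}
S^{(2)}&=\tfrac12\big[N^{(1)}S+SN^{(1)T}+\Sigma(\psi^{(1)})\big],\qquad K_c^{(1)}=k_c(\psi^{(1)})+\tfrac14S^{(2)}\gamma_c\theta,\\
E^{(3)}&=\tfrac16\big[(M^{(0)}+2N^{(1)})D\theta+e^cK^{(1)}_c\big].
\end{aligned}\tag{12}$$

This is the cubic supervielbein of [4].

At order $\theta^3$ the right side of the first equation in (10) is just $(DE^{(3)})(h_a,h_b)$, because every other term contains $D\theta$. In $DE^{(3)}$ only two terms survive on the $h_a$: the one with $D^2\theta$ and the one with $DK_c^{(1)}$. The second equation in (10) gives $X_a^{(2)}=\delta_a\Phi^{(2)}$. Inserting these results in (4), we find

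$$\begin{aligned}
\psi^{(3)}_{ab}&=\tfrac16(M^{(0)}+2N^{(1)})U_{ab}\theta+\tfrac13(\delta+G)_{[a}K^{(1)}_{b]},\\
X^{(2)}_a&=\tfrac12\,\theta\big(\nabla_aT-G_a^TT-TG_a\big)\theta,\\
\chi_I^{(3)}&=\tfrac13\big[T(X^{(2)},H^{(2)},S^{(2)})\theta\big]_I+\tfrac13\chi^{(1)}_I(\theta_I\chi^{(1)}_I),\\
S^{(4)}&=\tfrac14\big[N^{(1)}S^{(2)}+S^{(2)}N^{(1)T}+N^{(3)}S+SN^{(3)T}+\Sigma(\psi^{(3)})\big].
\end{aligned}\tag{13}$$

The $t^3$ term of (6) is

$$\begin{aligned}
E^{(5)}=\tfrac1{20}\Big[&(M^{(0)}+4N^{(1)})E^{(3)}+(M^{(2)}+4N^{(3)})D\theta\\
&+\tfrac i2(\theta\gamma^cD\theta)K_c^{(1)}+e^c\big(k_c(\psi^{(3)})+\tfrac12S^{(4)}\gamma_c\theta\big)\Big].
\end{aligned}\tag{14}$$

Finally, take the $t^5$ term of (8) and use $E^{(m)a}=\frac im\theta\gamma^aE^{(m-1)}$:

$$\boxed{\;L^{(6)}=\tfrac i6\,e_i^a\,\theta\gamma_aP^{ij}E_j^{(5)}-\tfrac1{12}(\theta\gamma^aD_i\theta)(\theta\gamma_aP^{ij}E^{(3)}_j)-\tfrac1{24}(\theta\gamma^aE_i^{(3)})(\theta\gamma_aP^{ij}D_j\theta)\;}\tag{15}$$

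Eqs. (11)–(15) express the sixth-order Lagrangian in terms of the bosonic fields of an arbitrary type IIA or IIB solution.

**3.** We now consider parallelizable backgrounds [13]. The RR fields vanish and the space is locally a Lie group with a bi-invariant metric. The three-form $H$ is given by the structure constants, normalised so that $U_{ab}=0$. Thus $\nabla H=0$, and $[\hat H_a,\hat H]=0$ by the Jacobi identity. The field equations reduce to

$$\nabla_a\partial_b\phi=0,\qquad H_{abc}\,\partial^c\phi=0,\qquad(\partial\phi)^2=\tfrac1{24}H_{abc}H^{abc}. \tag{16}$$

The matrix $T$ is diagonal in $I$, and

$$T_{1,2}=\tfrac i2\gamma^a\partial_a\phi\pm\tfrac i{24}\hat H,\qquad\{\gamma_a,T_{1,2}\}=i\big(\partial_a\phi\pm\tfrac14\hat H_a\big),\qquad T_I^2=0 . \tag{17}$$

The last equality follows from (16). In products of matrices, the chiral block of $T_I$ is fixed by the spinor on which it acts.

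We first show that $\psi_{ab}$ and $S$ vanish to all orders. Suppose that $\psi^{(l)}=0$ for $l<m$. Since $\dot S$ is linear and homogeneous in $(S,\psi)$, we have $S^{(l)}=0$ for $l<m$. Hence $K_c$ does not contribute to $E^{(l)}$ for $l\le m$.

To this order (6) is a homogeneous linear equation for $E$, so $E=QD\theta$ for some matrix $Q$. Each term of $\mathcal DE$ then contains either $D\theta$ or $D^2\theta=0$. By (10), $\psi^{(m)}=0$, which completes the induction. It follows from (4) that $H_{abc}$ is independent of $\theta$.

Next we find the dilaton. Write $\Phi=\phi+\phi_1+\phi_2$, with $\dot\phi_I=\theta_I\chi_I$ and $\phi_I|_{t=0}=0$. Contract the equation for $\dot\chi_I$ with $\theta_I$. The superfield $X_a$ drops out because $\theta_I\gamma^a\theta_I=0$, leaving

$$\ddot\phi_I=\mu_I+\dot\phi_I^2,\qquad\mu_{1,2}=\pm\tfrac i{24}\theta_{1,2}\hat H\theta_{1,2}.$$

The solution is $e^{-\phi_I}=\cos(t\sqrt{\mu_I})$.

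Since $\nabla H=0$ and $[\hat H_a,\hat H]=0$, we have $\delta_a\mu_I=0$. Also $E_a=0$ and $E_a^c=\delta_a^c$, because $E$ is proportional to $D\theta$. Eq. (10) therefore gives $X_a=\partial_a\phi$ exactly, so $T$ is independent of $\theta$. The equation for $\dot\chi_I$ is then solved by

$$\chi_I=\frac{s_I}{c_I}\,T_I\theta_I,\qquad c_I=\cos(t\sqrt{\mu_I}),\qquad s_I=\frac{\sin(t\sqrt{\mu_I})}{\sqrt{\mu_I}} . \tag{18}$$

We shall use $\dot s=c$, $\dot c=-\mu s$ and $c^2=1-\mu s^2$.

It remains to find the vielbeins. Put $E^a=e^a+V_1^a+V_2^a$, with $\dot V_I^a=i\theta_I\gamma^aE_I$. For $S=\psi=0$, eq. (7) gives $(\mathcal D\theta)^{\cdot}_I=\pm\frac14\dot V_I^a\hat H_a\theta_I$. The two values of $I$ therefore decouple, and we drop the label:

$$\dot E=D\theta\pm\tfrac14V^a\hat H_a\theta+E\,(\theta\chi)-\theta\,(E\chi)-i\dot V^a\gamma_a\chi . \tag{19}$$

Both scalars in (19) are already known. One is $\theta\chi=-\dot c/c$. The other follows from the constraint on $d\Phi$ in (2), with the other spinor set to zero: $E\chi=-dc/c-V^a\partial_a\phi$. Using (17) and (18), we can rewrite (19) as

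$$(cE)^{\cdot}=D(c\,\theta)-ic\,\{\hat V,T\}\theta-is\,\dot{\hat V}T\theta .$$

The two terms in which $T$ acts directly on $\theta$ form a total $t$-derivative. Hence

$$cE=D(s\theta)-is\,\hat VT\theta-iT\Big(\int_0^s\hat V\,ds\Big)\theta. \tag{20}$$

Contract (20) with $i\theta\gamma^a$ and use $s$ in place of $t$. This gives a closed equation for $V$:

$$(1-\mu s^2)\,\partial_sV^a=is\,\theta\gamma^aD\theta+s\,(\theta\gamma^a\gamma^bT\theta)V_b+(\theta\gamma^aT\gamma^b\theta)\int_0^sV_b\,ds . \tag{21}$$

If $V$ is expanded in even powers of $s$, the $s^{2k+1}$ term of (21) relates only the coefficients of $s^{2k+2}$ and $s^{2k}$. At $t=1$ all powers of $s$ can be absorbed by the invertible change of coordinates

$$\vartheta_I=\frac{\sin\sqrt{\mu_I}}{\sqrt{\mu_I}}\;\theta_I ,$$

because $\vartheta\gamma^aD\vartheta=s^2\,\theta\gamma^aD\theta$. For each $I$ define

$$u=\vartheta T\vartheta,\qquad A^{ab}=\vartheta\gamma^a\gamma^bT\vartheta,\qquad Z^{ab}=\vartheta\gamma^aT\gamma^b\vartheta,\qquad j^a=i\vartheta\gamma^aD\vartheta. \tag{22}$$

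Eq. (21) then says that $V=\sum_kv_k$, with $v_1=\frac12j$ and $(2k+2)v_{k+1}=\big(2ku+A+\frac{Z}{2k+1}\big)v_k$. Therefore

$$\boxed{\;V=\sum_{k=1}^{8}v_k,\qquad v_k=\frac1{(2k)!}\,W_{k-1}\cdots W_2W_1\,j,\qquad W_l=Z+(2l+1)(A+2l\,u)\;}\tag{23}$$

The sum stops at $k=8$ because $v_k$ contains at least $2k-1$ undifferentiated components of one 16-component spinor. The remaining superfields follow from (18), (20) and $c^2=1-u$:

$$\begin{gathered}
e^{-2\Phi}=e^{-2\phi}(1-u_1)(1-u_2),\qquad\chi_I=\frac{T_I\vartheta_I}{\sqrt{1-u_I}},\qquad E^a=e^a+V_1^a+V_2^a,\\
E_I=\frac{\mathcal E_I}{\sqrt{1-u_I}},\qquad\mathcal E_I=D\vartheta_I-i\sum_{k=1}^8\Big(\hat v_{I,k}T_I+\frac{T_I\hat v_{I,k}}{2k+1}\Big)\vartheta_I .
\end{gathered}\tag{24}$$

The equation for $B$ in (4) reads $\dot B=-E^a\wedge(\dot V_1-\dot V_2)_a$. The terms containing $e^a$ and the terms mixing $V_1$ with $V_2$ are total derivatives. The others are integrated using $v_{I,k}\propto s_I^{2k}$. With $b$ the bosonic two-form, and vector indices contracted,

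$$B=b+(V_1-V_2)\wedge e+V_1\wedge V_2-\sum_{k,l=1}^8\frac l{k+l}\big(v_{1,k}\wedge v_{1,l}-v_{2,k}\wedge v_{2,l}\big). \tag{25}$$

Substituting (23)–(25) in (1) gives the complete type IIA or IIB action in any parallelizable background.

**4.** To introduce RR flux we use the $SL(2,R)$ covariance of type IIB superspace [14]. Let $C_0$ and $C_2$ be the RR superpotentials and let $\tau=C_0+ie^{-\Phi}$. An $SL(2,R)$ matrix with lower row $(q,p)$ maps a solution of the superspace constraints to another solution, with

$$E'^a=|q\tau+p|^{1/2}E^a,\qquad B'=pB+qC_2,\qquad e^{\Phi'}=|q\tau+p|^2e^{\Phi}. \tag{26}$$

By section 2, a superspace is determined by its bosonic background up to coordinate and gauge transformations. Thus (26) is the superspace of the transformed bosonic solution.

In a parallelizable background $C_0$ and $C_2$ vanish at $\vartheta=0$, but not as superfields. In our conventions their constraints [4,14] are

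$$\begin{aligned}
dC_0&=e^{-\Phi}(E_2\chi_1-E_1\chi_2)+\dots,\\
dC_2-C_0\,dB&=e^{-\Phi}\big(\tfrac i2E^a\wedge E\gamma_a\sigma^1\wedge E+\tfrac12E^a\wedge E^b\wedge E\gamma_{ab}\sigma^1\chi\big)+\dots,
\end{aligned}\tag{27}$$

where the omitted terms contain only vector vielbeins. The relative coefficients can be checked on the $E^cE_1E_1E_2$ component of the three-form Bianchi identity, which reduces to $\gamma_c\gamma_a+\gamma_{ac}=\eta_{ac}$.

Let $\nu=\vartheta\cdot\partial/\partial\vartheta$. The Lie derivative $\mathcal N$ along $\nu$ counts the total degree in $\vartheta$ and $d\vartheta$. From (22)–(25),

$$i_\nu E^a=0,\qquad i_\nu E_I=\frac{\vartheta_I}{\sqrt{1-u_I}},\qquad i_\nu dB=\mathcal NB .$$

In the gauge $i_\nu C=0$ one has $\mathcal NC=i_\nu dC$. Each bilinear in (27) pairs $I=1$ with $I=2$, so the square roots in (24) cancel against those in $e^{-\Phi}$.

Since $T_2^T=T_1$, the first equation in (27) gives $\mathcal NC_0=2e^{-\phi}\vartheta_2T_1\vartheta_1$. Treating the second in the same way, we obtain

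$$\begin{aligned}
C_0&=e^{-\phi}w,\qquad w\equiv\vartheta_2T_1\vartheta_1,\\
C_2&=e^{-\phi}\,\mathcal N^{-1}\Big[-iE^a\wedge\vartheta\gamma_a\sigma^1\mathcal E+\tfrac12E^a\wedge E^b\,\vartheta\gamma_{ab}\sigma^1T\vartheta+w\,\mathcal NB\Big].
\end{aligned}\tag{28}$$

The bracket is a finite sum of homogeneous terms given by (23)–(25), and $\mathcal N^{-1}$ divides each by its degree. Inserting (26) in (1), we arrive at the complete GS Lagrangian in the transformed background:

$$\boxed{\;\begin{aligned}
L&=\tfrac12\,\Delta\,\sqrt{-g}\,g^{ij}E_i^aE_{ja}+\tfrac12\epsilon^{ij}(pB+qC_2)_{ij},\\
\Delta^2&=(p+qe^{-\phi}w)^2+q^2e^{-2\phi}(1-u_1)(1-u_2).
\end{aligned}\;}\tag{29}$$

Its bosonic metric is $(p^2+q^2e^{-2\phi})^{1/2}e^ae_a$ and its NS-NS flux is $pH$. For $p=0$ the flux is purely RR.

Besides the group geometry, the only data needed are the matrices $T_I$. For $AdS_3\times S^3\times S^3\times S^1$ with constant dilaton,

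$$T_{1,2}=\pm\frac i2\Big(\frac{\gamma^{012}}{R_0}+\frac{\gamma^{345}}{R_1}+\frac{\gamma^{678}}{R_2}\Big),\qquad\frac1{R_0^2}=\frac1{R_1^2}+\frac1{R_2^2}.$$

The limit $R_2\to\infty$ gives $AdS_3\times S^3\times T^4$. For the NS5-brane throat $R^{1,5}\times S^3\times R$, with $\phi=x^9/R$, one has $T_{1,2}=\frac i{2R}(\gamma^9\pm\gamma^{678})$. In that case (29) with $p=0$ describes a fundamental string in the near-horizon D5-brane background.

When there is a flat circle on which $\phi$ does not depend, (29) is invariant under shifts along it. Type IIA actions with RR flux then follow from the Buscher transformation, which is exact in $\theta$ [15].

**5.** The results pass the following checks.

(a) For a maximally supersymmetric background $T=U_{ab}=0$. Then (14) becomes $E^{(5)}=\frac1{5!}(M^{(0)})^2D\theta$, as in the supercoset solution [7].

(b) For a parallelizable background, evaluate $u,A,Z,j$ on $\theta$ instead of $\vartheta$. Eqs. (12)–(14) give

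$$V^{(4)}=\tfrac1{24}(3A+Z+2u)j,\qquad V^{(6)}=\tfrac1{720}\big[(5A+Z+4u)(3A+Z+2u)+8u(u+A)\big]j .$$

The same expressions follow from (23) on expanding $s^2=1-\frac13u+\frac2{45}u^2+\dots$. Checks (a) and (b) do not test the terms in (14) that contain $K_c^{(1)}$, $M^{(2)}$, $\psi^{(3)}$ or $S^{(4)}$. Those rest on the derivation in section 2.

(c) The solution (24) must satisfy the constraint on $d\Phi$ at every order. Using $T^2=0$ and $T^T=i\hat X-T$, this condition becomes

$$X\cdot v_{k+1}=u\,X\cdot v_k-\frac{v_{k\,a}A^{ab}X_b}{2k+1}.$$

It follows from (23) and the identities $X_aA^{ab}=2uX^b-A^{ba}X_a$ and $X_aZ^{ab}=-A^{ba}X_a$.

(d) For $p=0$, $q=1$ and $\phi=0$, the identity $\hat H_b=\frac16\{\gamma_b,\hat H\}$ brings the quadratic part of (29) to the form

$$\tfrac i2\,e_i^a\,\vartheta\gamma_a\big(\sqrt{-g}\,g^{ij}-\epsilon^{ij}\sigma^1\big)\big(\nabla_j+\tfrac1{48}e_j^b\hat H\sigma^3\gamma_b\big)\vartheta .$$

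After a rotation of the doublet taking $\sigma^1\to\sigma^3$ and $\sigma^3\to-\sigma^1$, this is the known coupling [3] to the RR field $F_3=-H$.

**6.** Eq. (29) exhibits the dilaton dependence at all orders in the fermions. Take $p=0$ and $q=1$. The RR background has $\phi'=-\phi$, $e'^a=e^{\phi'/2}e^a$ and $F_3'=-H$. In terms of $\vartheta'=e^{\phi'/4}\vartheta$ and the primed frame, the bilinears $u_I$, $A_I$, $Z_I$ and $w$ keep their form, with

$$T'_{1,2}=-\tfrac i2\Big(\gamma^a\partial_a\phi'\pm\tfrac1{12}\,e^{\phi'}F'_{abc}\gamma^{abc}\Big).$$

The overall exponentials in (29) cancel, and $\phi'$ survives only in $e^{\phi'}F'_3$ and $\partial\phi'$. The kinetic term is multiplied by $[(1-u_1)(1-u_2)+w^2]^{1/2}$, and the exact dilaton superfield is

$$e^{\Phi'}=e^{\phi'}\,\frac{(1-u_1)(1-u_2)+w^2}{\sqrt{(1-u_1)(1-u_2)}} .$$

For these backgrounds this is the all-order completion of the $e^\phi F\,\theta^2$ coupling of [1].

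Our results concern the classical action in backgrounds with vanishing fermions, and we have not considered the coupling of the dilaton to the world-sheet curvature. For a general background, the terms beyond $\theta^6$ are fixed by (4), (6) and (10), but we have no closed form for them. The class covered by (29) does not include $AdS_2\times S^2\times T^6$.
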